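# The volume of rectangular Schatten balls, and a transition at the nuclear norm

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give an explicit formula for the volume of the Schatten $p$-ball of real, complex or quaternionic $m\times n$ matrices. For every $p\in(0,\infty)$ it is correct up to a bounded factor, uniformly in $1\le m\le n$. For every $p\in[1,\infty)$ it is correct up to a factor $1+o(1)$, uniformly in $m$. For square matrices the formula shows a transition at $p=1$, where a fractional power of $\log n$ appears. We also determine the constant and the limiting singular value law left open by Juhos, Kabluchko and Prochno.

## 1. Introduction

Let $\mathbb K\in\{\mathbb R,\mathbb C,\mathbb H\}$, $\beta=\dim_{\mathbb R}\mathbb K$ and $1\le m\le n$. Let $B_p^{m\times n}$ be the set of matrices in $\mathbb K^{m\times n}$ whose vector of singular values has $\ell_p$-norm at most $1$. Put
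$$d=\beta mn,\qquad c=\frac mn,\qquad q=\frac p2,\qquad \kappa=\frac2\beta-1,\qquad \gamma=\frac{\beta\kappa^2}{2}.$$
Thus $\gamma=0$ for $\beta=2$, and $\gamma=\frac12$ for $\beta=1,4$.

### Previous results

* **Square matrices.** Following Saint Raymond [SR], Kabluchko, Prochno and Thäle [KPT] determined $\log\operatorname{vol}B_p^{n\times n}$ up to $o(n^2)$. See [DFGZ] for $\beta=4$.
* **Rectangular matrices.** Juhos, Kabluchko and Prochno [JKP, Theorem 1] found the exact and asymptotic volume for $p=\infty$. For $p<\infty$ and $m/n\to c\in(0,1]$, they expressed the log-volume up to $o(mn)$ through a constant $B_{c,p}$. This constant and the limiting singular value law $\mu_{c,p}$ were left undetermined unless $c=1$ or $p=2$ [JKP, §6.2].
* **Self-adjoint matrices.** Here the log-volume is known up to $o(n)$, by Dworaczek Guera, Memin and Pain [DMP] for $p\ge2$ and by Sonnleitner [So] for $p>1$. In the complex self-adjoint case, [So] reaches $o(1)$ for $p\ge1$, using [KM, CKM]. Sonnleitner notes that his method does not apply to $B_p^{n\times n}$, because the equilibrium density blows up at the origin.

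To our knowledge, $o(mn)$ is the best error previously stated for $\log\operatorname{vol}B_p^{m\times n}$ at general $p$. We replace it by $O(1)$ for all $p$, and by $o(1)$ for all $p\ge1$.

### New results

Let $\Phi_q(r)=\frac1\pi\int_0^\pi|1+re^{i\theta}|^{2q}d\theta={}_2F_1(-q,-q;1;r^2)$. For $0<c<1$, let $r\in(0,1)$ be the unique solution (Lemma 4) of
$$\frac{(1-r^2)\Phi_{q-1}(r)}{\Phi_q(r)}=\frac{1-c}{1+c}.\tag{1.1}$$
For $c=1$ let $r=1$. Put
$$\lambda=\Big(\frac{1+c}{\Phi_q(r)}\Big)^{1/q},\quad a=\lambda(1-r)^2,\quad b=\lambda(1+r)^2,\quad x(\theta)=\lambda|1+re^{i\theta}|^2 .$$
Let $\omega$ be the arcsine law on $[a,b]$, that is, the law of $x(\theta)$ for $\theta$ uniform on $[0,\pi]$. Define
$$R(w)=\int\frac{w^q-x^q}{w-x}\,d\omega(x),\qquad \bar\rho(x)=\frac{R(x)\sqrt{(x-a)(b-x)}}{2\pi c\,x}\mathbf 1_{[a,b]}(x).$$
Write $\ell=\log R$ and $\ell(x(\theta))=\ell_0+\sum_{k\ge1}\ell_k\cos k\theta$. Finally, set
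$$V_p(c)=\sqrt{2\pi\lambda}\;e^{\frac34-\frac1{2p}}\Big(\frac{r^2}{c}\Big)^{c/4}\Big(\frac{1-c}{1-r^2}\Big)^{\frac{(1-c)^2}{4c}},\qquad S_p(c)=\int\bar\rho(x)\log\big(x\bar\rho(x)\big)dx,$$
$$C_p(c)=\frac{\gamma-1}{24}\log\frac{R(0)^2R(a)R(b)(\lambda r)^4}{c^2}+\gamma\Big(\frac{\ell_0}2+\frac18\sum_{k\ge1}k\ell_k^2-\frac{\ell(a)+\ell(b)}4\Big).$$
The last factor of $V_p$ is read as $1$ when $c=1$. The value $C_p(1)$ is defined only for $p>1$.

**Theorem 1.** *Fix $p\in(0,\infty)$. Let $c^*=c$, except that $c^*=n/(n+1)$ if $p\le1$ and $m=n$. For all $1\le m\le n$,*
$$\operatorname{vol}B_p^{m\times n}=\sqrt{\frac p{2\pi d}}\,\Big(\frac{V_p(c)}{m^{1/p}\sqrt{\beta n}}\Big)^{d}\exp\Big[\Big(\frac\beta2-1\Big)m\big(S_p(c)-S_2(c)\big)+C_p(c^*)+\varepsilon_{m,n}\Big],\tag{1.2}$$
*where:*

1. *for every $p$, $\varepsilon_{m,n}=O_p\big((n-m+1)^{-1}\big)$;*
2. *if $p>1$ and $0<s<\min(1,p-1)$, then $\varepsilon_{m,n}=O_{p,s}\big(n^{-s}(n-m+1)^{s-1}\big)$;*
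3. *if $p=1$, then $\max_{m\le n}|\varepsilon_{m,n}|\to0$ as $n\to\infty$.*

**Theorem 2.** *As $c\uparrow1$, we have $C_p(c)\to C_p(1)$ for $p>1$, whereas*
$$C_1(c)=-\frac{1+\gamma}8\log\log\frac1{1-c}+\frac{1-\gamma}6\log2+\gamma\Big(\frac{l_0}2+\frac18\sum_{k\geq 1} kl_k^2\Big)+o(1),$$
$$C_p(c)=-\frac{(1-p)(1+\gamma p)}{8p}\log\frac1{1-c}+O_p(1)\qquad(0<p<1).$$
*Here the $l_k$ are the cosine coefficients of $\log\frac{\operatorname{artanh}\sin(\theta/2)}{\sin(\theta/2)}$ on $[0,\pi]$.*

For example, at $c=1$ beta integrals give $\lambda=\frac14\big(2\sqrt\pi\,\Gamma(q+1)/\Gamma(q+\frac12)\big)^{1/q}$, $\lambda R(b)=q$, and $\lambda R(0)=q/(p-1)$ for $p>1$. So for complex square matrices,
$$\operatorname{vol}B_p^{n\times n}=\frac{\sqrt p}{2\sqrt\pi\,n}\Big(\frac{\pi\lambda e^{3/2-1/p}}{n^{1+2/p}}\Big)^{n^2}\times\begin{cases}(2/p)^{1/6}(p-1)^{1/8}\,(1+o(1)),&p>1,\\ 2^{1/6}(\log n)^{-1/8}\,(1+o(1)),&p=1,\\ n^{-(1-p)/(8p)}\,e^{O(1)},&p<1.\end{cases}$$
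The complex self-adjoint formula of [So] has no such logarithmic factor at $p=1$. The one regime in which we do not identify the bounded factor is $p<1$ with $n-m$ bounded.

**Theorem 3.** *For $0<p<\infty$ and $0<c<1$, the limit law $\mu_{c,p}$ in the large deviations principle of [JKP] has density $2x\bar\rho(x^2)$ on $[\sqrt a,\sqrt b]$, and*
$$B_{c,p}=-\frac{\log p}p-\frac3{2p}+\frac12\log\lambda+\frac c2\log r-\frac{(1-c)^2}{4c}\log(1-r^2).$$

### Method and credit

We differentiate the free energy of a log-gas in $p$ and use loop equations, as in [J, BG]. Testing loop equations against high moments follows [BMP]. For $c$ in a compact subset of $(0,1)$, the existence of an expansion belongs to the one-cut theory of [BG]. The general form of the constant term in that setting is known from matrix model calculations [ACKM, Ch].

The main difficulty here is uniformity as $c\to1$, when the support reaches the singularity of the potential. We use the log-concavity of the ordered *logarithms* of the singular values, which holds for every $p>0$. Together with a Hardy inequality, it gives rigidity at every distance from the origin (§4). The loop equations then improve this to bounded fluctuations (§5).

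## 2. The log-gas

From now on $m\ge1$ is an integer, $\nu>0$ is **real**, $n=m+\nu$ and $c=m/n$. Square matrices will be reached by letting $\nu\downarrow0$. Put
$$U(y)=\frac nqy^q-\nu\log y,\qquad Z_q=\int_{(0,\infty)^m}\prod_{i<j}|y_i-y_j|^\beta\prod_iy_i^{\beta/2-1}e^{-\frac\beta2U(y_i)}\,dy .$$
Expectations and $L^k$-norms refer to the corresponding probability measure.

For integer $n$, compute $\int e^{-\beta n\|A\|_p^p/p}dA$ once by homogeneity and once by the singular value integration formula [AGZ, Prop. 4.1.3]. The latter gives $Z_q$ times a factor independent of $p$. Comparing with $p=2$ yields
$$\operatorname{vol}B_p^{m\times n}=\frac{(\beta n/p)^{d/p}}{\Gamma(1+d/p)}\Big(\frac{2\pi}{\beta n}\Big)^{d/2}\frac{Z_q}{Z_1}.\tag{2.1}$$

### Chebyshev identities

We write $\omega(g)=\int g\,d\omega$, and similarly for other measures. Put
$$g[x,y]=\frac{g(x)-g(y)}{x-y},\quad Dg(x)=\int g[x,y]\,d\omega(y),\quad \varsigma(x)=\sqrt{(x-a)(b-x)}.$$
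Let $\sigma(z)=\sqrt{(z-a)(z-b)}$, with $\sigma(z)\sim z$ at infinity. If $g$ is analytic near $[a,b]$ and $g(x(\theta))=g_0+\sum g_k\cos k\theta$, then $\varsigma Dg=\sum g_k\sin k\theta$. The following classical identities can be checked term by term:
$$\frac1\pi\,\mathrm{p.v.}\!\int_a^b\frac{Dg(y)\varsigma(y)}{x-y}dy=g(x)-\omega(g)\qquad(a<x<b),\tag{2.2}$$
$$\langle g,h\rangle:=\frac14\sum_{k\geq1} kg_kh_k=\frac1{2\pi}\int_a^b Dg\,h'\varsigma,\qquad -\frac1{2\pi}\int_a^b Dg\,\varsigma'=\mathfrak e(g)-\frac{\omega(g)}2.\tag{2.3}$$
Here $\mathfrak e=\frac14(\delta_a+\delta_b)$.

Also $\log|x(\theta)-x(\theta')|=\log\frac{b-a}4-2\sum k^{-1}\cos k\theta\cos k\theta'$. Maximizing over signed measures $\mathfrak m$ of mass $t$ with bounded $\omega$-density therefore gives
$$\Theta_t(g):=\max_{\mathfrak m}\Big\{\mathfrak m(g)+\iint\log|x-y|\,d\mathfrak m\,d\mathfrak m\Big\}=t^2\log\frac{b-a}4+t\omega(g)+\frac12\langle g,g\rangle.\tag{2.4}$$
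The maximizer is $t\omega+\langle\cdot,g\rangle$. It is the only such measure for which $g+2\int\log|\cdot-y|\,d\mathfrak m(y)$ is constant on $(a,b)$.

### The equilibrium measure

**Lemma 4.** *Equation (1.1) has a unique solution, and it is smooth in $(q,c)$. The measure $\mu$ with density $\rho=m\bar\rho$ minimizes $\mu(U)-\iint\log|x-y|\,d\mu\,d\mu$ among positive measures of mass $m$ on $(0,\infty)$. It satisfies $\mu(x^q)=m$, and the minimum is*
$$\mathcal I=\frac{3mn}{2q}-mn\log\lambda-m^2\log r+\frac{\nu^2}2\log(1-r^2).\tag{2.5}$$

*Proof.* The left side of (1.1) equals $1$ at $r=0$. It tends to $0$ as $r\to1$, because the Poisson kernel $(1-r^2)|1+re^{i\theta}|^{-2}$ concentrates at $\theta=\pi$. So a solution exists. Any solution satisfies
$$\omega(x^q)=1+c,\qquad \sqrt{ab}\,R(0)=\sqrt{ab}\,\omega(x^{q-1})=1-c.\tag{2.6}$$
Since $\omega(1/x)=1/\sqrt{ab}$, this says that $\omega(U')=0$ and $\omega(xU')=2m$.

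Let $M=DU'$. Then $xM=D(xU')=nR>0$, so $\rho=M\varsigma/2\pi$. Its mass is $\langle U',x\rangle=\frac12\omega\big((x-\frac{a+b}2)U'\big)=m$. By (2.2),
$$U'(x)=2\,\mathrm{p.v.}\!\int\frac{d\mu(y)}{x-y}\qquad(a<x<b).\tag{2.7}$$
Analytic continuation gives $U'(x)-2\int\frac{d\mu(y)}{x-y}=M(x)\sigma(x)$ outside $[a,b]$. This is negative on $(0,a)$ and positive on $(b,\infty)$. So $U-2\int\log|\cdot-y|\,d\mu(y)$ is constant on $[a,b]$ and larger elsewhere, which characterizes the unique minimizer [ST, Thms. I.1.3, I.3.3]. In particular $r$ is unique.

We have $\partial_a\omega(g)=\frac12Dg(a)$ and $\partial_b\omega(g)=\frac12Dg(b)$, as one checks on $g=(z-x)^{-1}$. So the Jacobian of $(\omega(U'),\omega(xU'))$ in $(a,b)$ is $\frac14M(a)M(b)(b-a)\ne0$. This gives smoothness.

Integrating (2.7) against $x\,d\mu$ gives $\mu(xU')=m^2$, that is, $\mu(x^q)=m$. By (2.4), $\mu=m\omega-\langle\cdot,U\rangle$ and $\mathcal I=-\Theta_m(-U)$. Hence $\langle x^q,U\rangle=mc$. Moreover,
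$$\langle x^q,\log\rangle=\frac1{2\pi}\int\frac{R\varsigma}x=c,\qquad\langle\log,\log\rangle=-\log(1-r^2),\qquad\omega(\log)=\log\lambda.$$
Thus $\langle U,U\rangle=(m^2-\nu m)/q-\nu^2\log(1-r^2)$. Since $(b-a)/4=\lambda r$, (2.5) follows. ∎

*Proof of Theorem 3.* By [JKP, §6.3], $-B_{c,p}$ is the minimum over probability measures of
$$-\tfrac c2\iint\log|x-y|+\int\big(x^q-\tfrac{1-c}2\log x\big).$$
They obtain $\mu_{c,p}$ by dilating the minimizer to have $q$-th moment $1$ and then taking square roots. The dilation $x=p^{-1/q}y$ turns this problem into that of Lemma 4. It gives $B_{c,p}=-\mathcal I/(2mn)-\frac1p\log p$, and $\bar\rho$ already has $q$-th moment $1$. ∎

### The loop equation

Let $L=\sum_i\delta_{y_i}$ and $F=L-\mu$. For $f$ analytic on $(0,\infty)$, define
$$\chi=\chi_f=\frac{Df}{nR},\qquad\psi=y\chi,\qquad A_\psi(\mathfrak m,\mathfrak m')=\iint\psi[x,y]\,d\mathfrak m(x)\,d\mathfrak m'(y).$$
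By (2.2) and (2.7),
$$U'\psi-2\int\psi[\cdot,y]\,d\mu(y)=f-\omega(f)$$
on $(a,b)$, and hence on $(0,\infty)$ by analyticity. Also $\mu(U'\psi)=A_\psi(\mu,\mu)$. Therefore $A_\psi(L,L)-L(U'\psi)=A_\psi(F,F)-F(f)$.

Let $\Xi$ be a smooth function of $(y_i)$ with $\Xi$ and all $y_i\partial_i\Xi$ bounded. Integration by parts along $\sum\psi(y_i)\partial_i$ gives
$$\mathbb E\big[\big(F(f)-A_\psi(F,F)-\kappa L(y\chi')\big)\Xi\big]=\frac2\beta\,\mathbb E\sum_i\psi(y_i)\partial_i\Xi.\tag{2.8}$$
In every use below $y\chi'$ is bounded, so all terms are integrable and there are no boundary terms.

Finally, $\mu(y\chi')=-\int\chi\,(y\rho)'$, so (2.3) gives
$$\mu(y\chi_f')=W(f),\qquad W:=\mathfrak e-\tfrac12\omega-\langle\cdot,\ell\rangle .\tag{2.9}$$
Here $W$ is a signed measure of mass zero on $[a,b]$.

## 3. Deterministic estimates

Let $q$ range over a fixed compact interval $\mathcal Q\subset(0,\infty)$, and put $\alpha=\frac14\min(1,2\min\mathcal Q)$. Constants in $\lesssim$ and $\asymp$ may depend on $\mathcal Q$ and on fixed auxiliary parameters, **but never on $m$ or $\nu$**.

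Since $1\le\Phi_q\le4^q$, we have $b\asymp\lambda\asymp1$. Let $\Sigma_\vartheta=\{|\arg w|<\vartheta\}$. Throughout, $u=|z|$ and $v=|w|$.

**Lemma 5.** *There is $\vartheta_0>0$ such that $|R(w)|\asymp R(v)$ on $\Sigma_{\vartheta_0}$. Moreover,*
$$R(v)\asymp\int_{\sqrt{v+a}}^{2\sqrt b}t^{p-2}dt\quad(0\le v\le b),\qquad R(v)\asymp v^{q-1}\quad(v\ge b).\tag{3.1}$$
*The function $N(v)=nR(v)\sqrt{v+a}$ satisfies $N(0)\asymp\nu$, $N(b)\asymp n$, and*
$$\Big(\frac{v'+a}{v+a}\Big)^\alpha\lesssim\frac{N(v')}{N(v)}\lesssim\Big(\frac{v'+a}{v+a}\Big)^{1/2}\qquad(0\le v\le v'\le b).\tag{3.2}$$
*For $x\in[a,b]$,*
$$\rho(x)\lesssim N(x)/x,\qquad\mu([a,x])\lesssim N(x),\qquad\mu([x/2,x])\asymp N(x)\ \text{ if }x\ge2a.\tag{3.3}$$

*Proof.* With $\zeta=\tau w+(1-\tau)x$, we have $\frac{w^q-x^q}{w-x}=q\int_0^1\zeta^{q-1}d\tau$. Choose $\vartheta_0\le\pi/4$ so that $|q-1|\vartheta_0\le\pi/4$ on $\mathcal Q$. Then both the real part and the modulus of this integral are $\asymp(v+x)^{q-1}$.

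For $v\le b$, we have $v+x(\theta)\asymp v+a+(\pi-\theta)^2$. So under $\omega$, the variable $\sqrt{v+x}$ is comparable to a uniform variable on $[t_0,t_1]=[\sqrt{v+a},2\sqrt b]$. This proves (3.1) and the upper bound in (3.2). The size of $N(0)$ comes from (2.6).

If $k\ge1$ and $kt_0\le\sqrt{2b}$, then
$$\int_{t_0}^{t_1}t^{p-2}dt=k^{1-p}\int_{kt_0}^{kt_1}t^{p-2}dt\lesssim k^{(1-p)_+}(1+\log k)\int_{kt_0}^{t_1}t^{p-2}dt .$$
This gives the lower bound in (3.2).

Finally, (3.3) follows from (3.2) and $\rho(x)=N(x)\varsigma(x)/(2\pi x\sqrt{x+a})$. For the lower bound, use the middle third of $[x/2,x]$. ∎

Split $[a,b]$ into consecutive intervals $\Delta_1,\dots,\Delta_m$ of $\mu$-mass one, called *cells*. By (3.2) and (3.3),
$$x,x'\text{ in one cell},\ x<x'/2\quad\Longrightarrow\quad N(x')\lesssim1\ \text{ and }\ N(x)\lesssim(x/x')^\alpha.\tag{3.4}$$
Let $v_0$ be the right endpoint of $\Delta_1$. Then
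$$N(v_0)\asymp\nu+1,\qquad 1\le v_0/a\lesssim(1+1/\nu)^{1/\alpha}.\tag{3.5}$$
Indeed, (3.2) and (3.3) give $N(v_0)\gtrsim\nu+1$. Conversely, $N(v_0)\lesssim\nu$ if $v_0\le2a$, and otherwise $N(v_0)\lesssim1$ by (3.4). The second claim now follows from (3.2).

**Lemma 6.** *Let $\chi=\chi_f$ with $f=\partial_qU$, and let $w\in\Sigma_{\vartheta_0}$.*

(a) *$|w\chi'(w)|+|w\ell'(w)|\lesssim1$.*

(b) *If $0<s<\min(1,2\min\mathcal Q-1)$, then this quantity is $\lesssim v^{s/2}$ for $v\le b$.*

(c) *If $p=1$, then $|x\ell'(x)|\lesssim1/\log(eb/x)$ on $[a,b]$.*

*Proof.* Note that $f'=ny^{q-1}\log y$. For any constant $A>0$, put
$$R_0=\iint\zeta^{q-1}d\tau\,d\omega=R/q,\qquad R_1=\iint\zeta^{q-1}\log(\zeta/A)\,d\tau\,d\omega.$$
Then $q\chi=\log A+R_1/R_0$.

Applying $w\partial_w$ produces a factor $\tau w/\zeta$, which is $O((v/|\zeta|)^\epsilon)$ for any $\epsilon\in[0,1]$. So if also $\epsilon<\min\mathcal Q$, and $\mathcal L=1+|\log\frac{v+x}A|$, then
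$$|R_1|\lesssim\omega\big((v+x)^{q-1}\mathcal L\big),\qquad|wR_0'|+|wR_1'|\lesssim v^\epsilon\,\omega\big((v+x)^{q-1-\epsilon}\mathcal L\big).$$
Taking $A=v$ and $\epsilon=0$ proves (a) for $v\ge b$. Taking $A=1$ and $\epsilon=s/2$ proves (b), since then both integrals are bounded and $|R_0|\asymp1$.

For $v\le b$, take $A=t_0^2$ and $\epsilon=\alpha$, and put $T=\log(t_1/t_0)\ge\frac12\log2$. After division by $t_0^{p-1}$, we get $|R_0|\asymp Q_0$, $|R_1|\lesssim Q_1$ and $|wR_0'|+|wR_1'|\lesssim Q_2$, where
$$Q_0=\int_0^Te^{(p-1)t}dt,\qquad Q_1=\int_0^T(1+t)e^{(p-1)t}dt,\qquad Q_2=\int_0^Te^{(p-1-\alpha)t}dt.$$
Thus $|w\ell'|\lesssim Q_2/Q_0\le1$, which also proves (c). Further, $|w\chi'|\lesssim Q_1Q_2/Q_0^2$, and this is bounded in both of the following cases.

* If $p-1\le\alpha/2$, then $Q_2\lesssim1$ and $Q_1\le Q_0+Q_0^2\lesssim Q_0^2$.
* If $p-1>\alpha/2$, then $Q_1\le(1+T)Q_0$ and $Q_2\lesssim e^{-\alpha T/4}Q_0$. ∎

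## 4. Rigidity from convexity

**Lemma 7 (Hardy inequality).** *For real $g\in L^2(\mu)$,*
$$\int Ng^2d\mu\lesssim n\int x^qg^2d\mu+\iint_{1/4\le x/x'\le4}\big(g(x)-g(x')\big)^2d\mu\,d\mu.$$

*Proof.* Consider the blocks $J_k=(2^{-k-1}b,2^{-k}b]\cap[a,b]$ of positive mass, and let $N_k=N(2^{-k}b)$. By (3.3), $\mu(J_k)\lesssim N_k$, with $\asymp$ for every block but possibly the last. So the weights $w_k=(N_k\mu(J_k))^{1/2}$ satisfy $w_k\lesssim2^{-\alpha(k-j)}w_j$ for $j\le k$.

Let $e_k$ be the root mean square of $g$ on $J_k$, with respect to normalized $\mu$. Let $d_k$ be that of $g(x)-g(x')$ on $J_k\times J_{k-1}$, and put $d_0=e_0$. Minkowski's inequality gives $e_k\le\sum_{j\le k}d_j$. Young's convolution inequality then gives $\sum w_k^2e_k^2\lesssim\sum w_k^2d_k^2$. Since $N_k\lesssim\mu(J_{k-1})$ and $N_0\asymp n$, the claim follows. ∎

Order the particles as $y_1<\dots<y_m$. For $x\in\Delta_i$, put
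$$Y(x)=y_i,\qquad\xi(x)=\log\frac{Y(x)}x,\qquad\epsilon(x)=\mathbb E|\xi(x)|.$$

**Proposition 8.** *There is an absolute constant $K_0$ with $\mathbb E\exp\big(|\xi(x)|/(K_0\epsilon(x))\big)\le2$. Moreover,*
$$\int N\min(\epsilon^6,\epsilon)\,d\mu\lesssim1,\tag{4.1}$$
*and $\mathbb E(v_0/y_1)^\delta+\mathbb E\,y_m^\delta\lesssim1$ for some $\delta=\delta(\mathcal Q)>0$.*

*Proof.* The variables $t_i=\log y_i$ have density proportional to $e^{-\beta H/2}$ on $\{t_1<\dots<t_m\}$, where
$$H=n\sum_i\Big(\frac{e^{qt_i}}q-t_i\Big)-2\sum_{i<j}\log\sinh\frac{t_j-t_i}2.$$
This function is convex. So every affine function of $(t_i)$ has a log-concave law, and the exponential moment bound is Borell's lemma [Bo].

Define
$$\varphi(t)=\operatorname{sgn}(t)\min(|t|^5,|t|),\qquad h(t)=\operatorname{sgn}(t)\min(|t|^3,|t|^{1/2}),\qquad j(t)=\min(t^4,1).$$
Then $0\le\varphi'\le5j$, and
$$\big(h(t)-h(\tilde t)\big)^2\lesssim\min(|t-\tilde t|,1)\,|\varphi(t)-\varphi(\tilde t)|.\tag{4.2}$$
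For $|t-\tilde t|\le4$ this follows from $h'^2\le\frac95\varphi'$ and Cauchy–Schwarz. Otherwise use that $h$ is $\frac12$-Hölder and that $|\varphi(t)-t|\le1$.

Let $\operatorname{ct}(x,x')=\frac{x+x'}{x-x'}=\coth(\frac12\log\frac x{x'})$. Then
$$\partial_iH=n(y_i^q-1)-\sum_{i'\ne i}\operatorname{ct}(y_i,y_{i'}).$$
Equation (2.7) reads $n(x^q-1)=\mathrm{p.v.}\int\operatorname{ct}(x,x')\,d\mu(x')$. Write $\xi,\xi',Y,Y'$ for the values at $x$ and $x'$. Since $\varphi(\xi)$ is piecewise Lipschitz and $\rho$ is Hölder, we may symmetrize to get
$$n\int(x^q-1)\varphi(\xi)\,d\mu=\frac12\iint\operatorname{ct}(x,x')\big(\varphi(\xi)-\varphi(\xi')\big)d\mu\,d\mu.$$

Let $\Psi_i(t_i)=\int_{\Delta_i}\varphi(\xi)\,d\mu$. The density vanishes on the walls of the chamber, so $\mathbb E\sum\Psi_i\partial_iH=\frac2\beta\mathbb E\sum\Psi_i'$. Subtracting the previous identity gives
$$\mathbb E(T_1+T_2+T_3)=\frac2\beta\,\mathbb E\int\varphi'(\xi)\,d\mu,$$
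where
$$T_1=n\int(Y^q-x^q)\varphi(\xi)\,d\mu,$$
$$T_2=\frac12\iint_{\text{different cells}}\big(\operatorname{ct}(x,x')-\operatorname{ct}(Y,Y')\big)\big(\varphi(\xi)-\varphi(\xi')\big)d\mu\,d\mu,$$
$$T_3=\frac12\iint_{\text{same cell}}\operatorname{ct}(x,x')\big(\varphi(\xi)-\varphi(\xi')\big)d\mu\,d\mu.$$

Clearly $T_1\gtrsim n\int x^qh(\xi)^2d\mu$.

The integrand of $T_2$ is nonnegative, because $Y$ is monotone and $\coth$ decreases on $(0,\infty)$. When $1/4\le x/x'\le4$, its first factor has modulus $\gtrsim\min(|\xi-\xi'|,1)$. By (4.2), the integrand is then $\gtrsim(h(\xi)-h(\xi'))^2$.

Within one cell, $|\xi-\xi'|=|\log(x/x')|$. So both the modulus of the integrand of $T_3$ and $(h(\xi)-h(\xi'))^2$ are
$$\lesssim j(\xi)+j(\xi')+|\log(x/x')|\,\mathbf 1_{\{|\log(x/x')|>\log2\}}.$$
By (3.3) and (3.4), the last term has integral $\lesssim\mu\{N\lesssim1\}\lesssim1$ over pairs in the same cell.

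Lemma 7 now gives
$$\mathbb E\int Nh(\xi)^2d\mu\lesssim1+\mathbb E\int j(\xi)\,d\mu.$$
For every $\delta>0$ we have $j\le\delta Nh^2+\min(1,(\delta N)^{-2})$. Also $\int\min(1,N^{-2})\,d\mu\lesssim1$, because $N(x)\gtrsim\mu([a,x])$. Taking $\delta$ small yields $\mathbb E\int Nh(\xi)^2d\mu\lesssim1$. Since $h^2$ is comparable to a convex function, Jensen's inequality proves (4.1).

Let $x_i$ be the right endpoint of $\Delta_i$. On the right half of $\Delta_i$, measured by mass, we have $N\gtrsim1$. So $x\asymp x_i$ there by (3.4), and by (4.1) some such $x$ has $\epsilon(x)\lesssim1$. Hence $\mathbb E|\log(y_i/x_i)|\lesssim1$. Borell's lemma for $i=1$ and $i=m$ gives the last claim. ∎

## 5. Fluctuations at every scale

Put $f_z(y)=z/(z-y)$ and
$$X(z)=F(f_z),\qquad W_1(z)=W(f_z),\qquad W_2(z)=\frac{(b-a)^2z^2}{16\sigma(z)^4}.$$
The fields attached to $f_z$ are
$$\chi_z(w)=\frac{z}{n\sigma(z)R(w)(z-w)},\qquad\psi_z=w\chi_z.$$
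Differentiating $\frac1\pi\int\frac{\varsigma(y)\,dy}{z-y}=z-\frac{a+b}2-\sigma(z)$ twice shows that $\mu(\psi_zf_z')=W_2(z)$.

For $z\notin\Sigma_\vartheta$,
$$|W_1(z)|\lesssim\frac u{u+a},\qquad|W_2(z)|\lesssim1.\tag{5.1}$$
The only term needing comment is $\langle f_z,\ell\rangle$. By (2.3) and Lemma 6(a), it is $\lesssim\frac u{\sqrt{u+a}}\int_a^\infty\frac{dy}{\sqrt y\,(u+y)}\lesssim\frac u{u+a}$.

Let $\Gamma$ be the positively oriented boundary of a narrow sector. Suppose $g$ and $\chi$ are holomorphic in a larger sector, with at most logarithmic growth at $0$ and $\infty$. For each configuration, $X(w)=O(\min(v,1/v))$. So Cauchy's formula gives
$$F(g)=\frac1{2\pi i}\int_\Gamma gX\frac{dw}w,\qquad A_{y\chi}(F,F)=\frac1{2\pi i}\int_\Gamma\chi X^2\frac{dw}w.\tag{5.2}$$
The same holds with $(W,W_1)$ in place of $(F,X)$.

Let $\hat u$ be the point of $[v_0,b]$ nearest to $u$, and put
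$$\Lambda(u,v)=\min(u/v,v/u),\qquad\mathcal N(u)=N(\hat u),\qquad E(u)=\Lambda(u,\hat u).$$
By (3.2) and (3.5),
$$\mathcal N\gtrsim\nu+1,\qquad\frac{\mathcal N(v)}{\mathcal N(u)}\lesssim\Lambda(\hat u,\hat v)^{-1/2},\qquad E(v)\le\frac{E(u)}{\Lambda(u,v)},\qquad N\lesssim\mathcal NE^\alpha\text{ on }[a,b].\tag{5.3}$$

For a random function $T$, write $T\prec\mathcal N^\eta$ if for all $k\ge1$ and $\vartheta>0$ there is $\delta>0$, independent of $m$ and $\nu$, such that
$$\|T(z)\|_k\lesssim\mathcal N(u)^\eta E(u)^\delta\qquad(z\notin\Sigma_\vartheta).$$
Fix $\nu_0\in(0,1]$. Call $z$ *admissible* if $\nu\ge\nu_0$ or $u\ge v_0$.

**Proposition 9.** *We have $X\prec1$. For each $\eta\in(0,1)$ and $\vartheta>0$ there is $\delta>0$ such that, for admissible $z\notin\Sigma_\vartheta$,*
$$\mathcal D(z):=|\mathbb EX-\kappa W_1|+\Big|\mathbb EX^2-\kappa^2W_1^2-\frac2\beta W_2\Big|\lesssim(\nu+1)^{\eta-1}\mathcal N(u)^{-\eta}E(u)^\delta.\tag{5.4}$$
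*For all $z\notin\Sigma_\vartheta$ we have $\mathcal D(z)\lesssim1$.*

*Proof.* **Step 1: $X\prec\mathcal N^{2/3}$.** We have $X(z)=\int(f_z(Y(x))-f_z(x))\,d\mu(x)$ and $|yf_z'(y)|\lesssim\Lambda(u,y)$. So the integrand is $\lesssim\Lambda(u,x)|\xi|e^{|\xi|}$.

Let $\mathcal B=\{\epsilon>1/(2kK_0)\}$. Off $\mathcal B$, the integrand has $L^k$-norm $\lesssim\Lambda(u,x)\epsilon(x)$. By Hölder's inequality, (4.1), (3.3) and (5.3), this region contributes at most a constant times
$$\Big(\int_a^b\Lambda(u,x)^{6/5}N(x)^{4/5}\frac{dx}x\Big)^{5/6}\lesssim\big(\mathcal N(u)E(u)^\alpha\big)^{2/3}.$$

By (4.1) and $\mu\{N\le1\}\lesssim1$, we have $\mu(\mathcal B)\lesssim1$. The contribution of $\mathcal B$ is $\lesssim E(u)^\delta$ for small $\delta$, as follows.

* For $u\in[v_0,b]$, use $|f_z|\lesssim1$.
* For $u>b$, use $|f_z(y)-1|\lesssim(y/u)^\delta$ and the moment bound for $y_m$.
* For $u<v_0$, use $|f_z(y)|\lesssim(u/y)^\delta$ and the moment bound for $y_1$. Here $\int_a^{v_0}(v_0/x)^\delta d\mu\lesssim1$ by (3.4).

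**Step 2: a kernel bound.** Let $z\notin\Sigma_\vartheta$ be admissible. Then $|\sigma(z)|\asymp(1+u)\sqrt{\hat u}$ by (3.5). By (3.1), $nR(v)\gtrsim\mathcal N(v)/((1+v)\sqrt{\hat v})$. So on a narrower sector, using Cauchy's estimate for the derivative,
$$|\chi_z(w)|+|w\chi_z'(w)|\lesssim\frac{K(u,v)}{\mathcal N(v)},\qquad K(u,v)=\frac{u(1+v)}{(u+v)(1+u)}\sqrt{\frac{\hat v}{\hat u}}.\tag{5.5}$$

Write $u=u_-\hat uu_+$, with $u_-=\min(1,u/v_0)$ and $u_+=\max(1,u/b)$. Then $E(u)=u_-/u_+$, and
$$K\asymp\frac{v_+}{u_+}\sqrt{\frac{\hat v}{\hat u}}\quad(v\le u),\qquad K\asymp\frac{u_-}{v_-}\sqrt{\frac{\hat u}{\hat v}}\quad(v\ge u).$$
Hence $K\lesssim\Lambda(\hat u,\hat v)^{1/2}$ and $KE(v)\lesssim\Lambda(u,v)^{1/2}$.

Let $|\eta|<1$, $\delta>0$ and $\delta_1=\min(\delta/2,1-|\eta|)$. Then
$$KE(v)^\delta\le K^{1-\delta_1}\big(KE(v)\big)^{\delta_1}E(v)^{\delta_1/4}\lesssim\Lambda(\hat u,\hat v)^{|\eta|/2}\Lambda(u,v)^{\delta_1/4}E(u)^{\delta_1/4}.$$
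Together with (5.3), this gives
$$\int_0^\infty K(u,v)\mathcal N(v)^\eta E(v)^\delta\frac{dv}v\lesssim\mathcal N(u)^\eta E(u)^{\delta_1/4}.\tag{5.6}$$

**Step 3: bootstrap.** If $z$ is not admissible, then $\mathcal N(u)\asymp1$, and Step 1 already gives the bound claimed for $X$. So let $z$ be admissible, and put
$$\mathcal R=A_{\psi_z}(F,F)+\kappa F(y\chi_z').$$
Apply (2.8) with $f=f_z$ and $\Xi=\bar X|X|^{2k-2}$, for an integer $k\geq1$. By (2.9) and Hölder's inequality,
$$\|X\|_{2k}\lesssim|W_1|+\|\mathcal R\|_{2k}+\sum_{z'\in\{z,\bar z\}}\|L(\psi_zf_{z'}')\|_k^{1/2}.$$
By (5.5), (3.3), (5.3) and (5.6), both $W_1=\mu(y\chi_z')$ and $\mu(\psi_zf_{z'}')$ are $\prec1$.

Suppose $X\prec\mathcal N^\eta$ with $0<\eta<1$. Then (5.2), (5.5) and (5.6) show that $\mathcal R$ and $F(\psi_zf_{z'}')$ are $\prec\mathcal N^{2\eta-1}$. Hence $X\prec\mathcal N^{\max(2\eta-1,0)}$. Starting from $2/3$, the exponent becomes $1/3$ and then $0$.

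**Step 4: the first two moments.** Now use $X\prec1$ and $\mathcal N^{-1}\lesssim(\nu+1)^{\eta-1}\mathcal N^{-\eta}$ in the same estimates. The $L^2$-norms of $\mathcal R$ and $F(\psi_zf_z')$ are then bounded by the right side of (5.4). Taking $\Xi=1$ and $\Xi=X$ in (2.8) gives
$$\mathbb EX=\kappa W_1+\mathbb E\mathcal R,\qquad\mathbb EX^2=\kappa W_1\mathbb EX+\mathbb E(\mathcal RX)+\frac2\beta\big(W_2+\mathbb EF(\psi_zf_z')\big).$$
This proves (5.4). The last claim follows from $X\prec1$ and (5.1). ∎

## 6. The free energy

Put $\mathcal S=\int\rho\log(x\rho)\,dx=m(S_p(c)+\log m)$ and
$$G_q(\nu)=\log Z_q+\frac\beta2\mathcal I+\frac{\beta\kappa}2\mathcal S.$$

**Proposition 10.** *The following hold uniformly in $m$ and $q\in\mathcal Q$.*

(a) *If $\nu\ge\nu_0$, then $|\partial_q(G_q-C_{2q})|\lesssim(\nu+1)^{-1}$.*

(b) *If $0<s<\min(1,2\min\mathcal Q-1)$, then $|\partial_q(G_q-C_{2q})|\lesssim n^{-s}(\nu+1)^{s-1}$ for all $\nu>0$.*

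(c) *If $0<\nu\le1$, then $|\partial_\nu G_q|\lesssim\log(2/\nu)$.*

*Proof.* **First variations.** Let a dot denote either $\partial_q$ or $\partial_\nu$, at fixed $m$. Let $f=\dot U$, with associated fields $\chi$ and $\psi$.

Both $\dot\rho$ and $(\psi\rho)'$ have mass zero and bounded $\omega$-density. For each of them, $2\int\log|x-y|\,(\cdot)\,dy-f(x)$ is constant on $(a,b)$. For $\dot\rho$ this follows by differentiating the equilibrium condition, and for $(\psi\rho)'$ it follows from (2.2). By the uniqueness stated after (2.4),
$$\dot\rho=(\psi\rho)'.\tag{6.1}$$
Hence $\dot{\mathcal S}=-\int\chi\,(x\rho)'=W(f)$. The equilibrium condition also gives $\dot{\mathcal I}=\mu(f)$. With $g=y\chi'$, the loop equation therefore yields
$$-\frac2\beta\dot G=\mathbb EF(f)-\kappa W(f)=\kappa\,\mathbb EF(g)+\mathbb EA_\psi(F,F).\tag{6.2}$$

**Proof of (c).** Here $f=y^q/q-\log y$. The function $y^q$ has constant $\chi$, so it contributes nothing to (6.2). The remaining part is
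$$\mathbb EF(-\log)-\kappa W(-\log)=\int_0^\infty(\mathbb EX-\kappa W_1)(-u)\frac{du}u.$$
Take $\nu_0=1$. The range $u\ge v_0$ contributes $O(1)$ by (5.4). The range $u<v_0$ contributes $O(1+\log(v_0/a))$ by $X\prec1$ and (5.1). Now use (3.5).

**The constant term.** From now on the dot means $\partial_q$. Divide (6.1) by $\rho$, and compare first the poles at $a,b$ and then the regular parts. This gives $\dot a=-\psi(a)$, $\dot b=-\psi(b)$ and
$$\mathring\ell:=\partial_q\ell-\psi\ell'=g+\tfrac12\big(\psi[\cdot,a]+\psi[\cdot,b]\big).\tag{6.3}$$
Let $P=\frac1{24}\log\frac{R(a)R(b)(b-a)^4}{ab}$. By (6.3) and the residue theorem,
$$\dot P=\frac{\psi'(a)+\psi'(b)-2\psi[a,b]}{16}=\frac1{2\pi i}\int_\Gamma\chi W_2\frac{dw}w.\tag{6.4}$$

Let $\mathfrak m=\frac12\omega+\langle\cdot,\ell\rangle$ be the maximizer for $\Theta=\Theta_{1/2}(\ell)$, so that $W=\mathfrak e-\mathfrak m$. The flow of $-\psi$ carries $[a,b]$ to the supports at nearby values of $q$. Pushing $\mathfrak m$ forward by this flow gives competitors in (2.4), whose value touches $\Theta$ from below at the given $q$. So the derivatives agree:
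$$\dot\Theta=\mathfrak m(\mathring\ell)-A_\psi(\mathfrak m,\mathfrak m)=\mathfrak m(g)+2A_\psi(\mathfrak e,\mathfrak m)-A_\psi(\mathfrak m,\mathfrak m).$$
Also, by (6.3) and (6.4),
$$\partial_q\big(\mathfrak e(\ell)\big)=\mathfrak e(g)+2A_\psi(\mathfrak e,\mathfrak e),\qquad A_\psi(\mathfrak e,\mathfrak e)=\dot P-\tfrac14\partial_q\log(b-a).$$
Combining these identities with (2.4) gives
$$W(g)+A_\psi(W,W)=\partial_q\Big(\mathfrak e(\ell)-\tfrac12\omega(\ell)-\tfrac12\langle\ell,\ell\rangle-P\Big).$$
By (2.6), the first logarithm in the definition of $C_p$ differs from $24P$ by a function of $c$ alone. Hence
$$-\frac2\beta\,\partial_qC_{2q}=\kappa^2\big(W(g)+A_\psi(W,W)\big)+\frac2\beta\dot P.\tag{6.5}$$

**The error.** Subtracting a constant $\chi_*$ from $\chi$ changes none of $A_\psi(F,F)$, $A_\psi(W,W)$ and (6.4). Subtract (6.5) from (6.2) and use (5.2). Fubini's theorem applies because $X\prec1$, and we get
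$$|\partial_q(G_q-C_{2q})|\lesssim\int_\Gamma\big(|w\chi'(w)|+|\chi(w)-\chi_*|\big)\,\mathcal D(w)\,\frac{|dw|}{v}.\tag{6.6}$$

For (a), take $\chi_*=\chi(v_0)$. By Lemma 6(a), the bracket is $\lesssim1+|\log(v/v_0)|$. By (5.4) with $\eta=\frac12$, together with (3.2) and (3.5), we have $\mathcal D(w)\lesssim(\nu+1)^{-1}\Lambda(v,v_0)^\delta$. So (6.6) is $\lesssim(\nu+1)^{-1}$.

For (b), take $\nu_0=1$ and $\chi_*=\chi(0+)$. By Lemma 6, the bracket is $\lesssim v^{s/2}$ for $v\le b$, and $\lesssim1+\log(v/b)$ for $v>b$. In this case $R\asymp1$ on $[0,b]$, so $\mathcal N(v)\asymp n\sqrt{\hat v}$ and $\sqrt{v_0}\asymp(\nu+1)/n$. Choose $\eta\in(s,1)$. For all $w\in\Gamma$, admissible or not, Proposition 9 gives
$$\mathcal D(w)\lesssim(\nu+1)^{-1}(v_0/\hat v)^{\eta/2}\,v_+^{-\delta}.$$
So (6.6) is $\lesssim(\nu+1)^{-1}v_0^{s/2}\asymp n^{-s}(\nu+1)^{s-1}$. ∎

## 7. Proof of Theorem 2

As $c\uparrow1$ we have $r\to1$, because the left side of (1.1) is continuous and positive on $[0,1)$. So $a\to0$, and $\lambda$ and $b$ converge. Also $R$ converges locally uniformly on $\mathbb C\setminus(-\infty,0]$.

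We use the representation
$$\langle g,h\rangle=\iint\mathcal K(\theta,\theta')\,\partial_\theta g\,\partial_{\theta'}h\,d\theta\,d\theta',$$
$$\mathcal K=\frac1{\pi^2}\sum_k\frac{\sin k\theta\sin k\theta'}k=\frac1{2\pi^2}\log\left|\frac{\sin\frac{\theta+\theta'}2}{\sin\frac{\theta-\theta'}2}\right|\ge0.$$
Since $\varsigma/x=2\sum(-1)^{k-1}r^k\sin k\theta$,
$$\int_0^\pi\mathcal K(\theta,\theta')\,\frac\varsigma x(\theta')\,d\theta'=\frac1\pi\arg(1+re^{i\theta})\le\frac12.$$
By Fatou's lemma the bound persists at $r=1$. This bound and the Schur test give
$$|\langle g,\log\rangle|\le\frac12\int_a^b|g'|,\qquad\iint\mathcal K\,h(\theta)h(\theta')\,d\theta\,d\theta'\le\frac12\int_0^\pi h^2\frac x\varsigma\,d\theta.\tag{7.1}$$

**The case $p\ge1$.** By Lemma 6(b,c), $|x\ell'(x)|\lesssim1/\log(eb/x)$ on $[a,b]$. Since $x(\theta)\ge b\cos^2(\theta/2)$,
$$|\partial_\theta\ell|\lesssim h_*(\theta):=\frac{\tan(\theta/2)}{1-2\log\cos(\theta/2)}.$$
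We have $\int_0^\pi h_*^2\cot(\theta/2)\,d\theta=1$. By (7.1) at $r=1$, the function $\mathcal K\,h_*(\theta)h_*(\theta')$ is integrable.

Dominated convergence now shows that $\ell(x(\theta))$ is Cauchy for the seminorm $\langle\cdot,\cdot\rangle^{1/2}$ as $c\uparrow1$. It also converges in $L^1(d\theta)$, being $O(1+|\log(\pi-\theta)|)$. Thus $\ell_0$ and $\sum k\ell_k^2$ converge to their finite values at $c=1$. For $p>1$, the quantities $R(0)$, $R(a)$ and $R(b)$ converge as well, by dominated convergence. Hence $C_p(c)\to C_p(1)$.

For $p=1$ and $c=1$, direct integration gives
$$\lambda=\frac{\pi^2}4,\qquad b=\pi^2,\qquad R(x(\theta))=\frac2{\pi^2}\,\frac{\operatorname{artanh}\sin(\theta/2)}{\sin(\theta/2)}.$$
As $c\uparrow1$, for $y\in\{0,a\}$,
$$R(y)=\int\frac{d\omega(x)}{\sqrt y+\sqrt x}\sim\frac{\log(1/a)}{\pi\sqrt b}.$$
By (2.6), it follows that $R(0)\sim R(a)\sim\frac2{\pi^2}\log\frac1{1-c}$. Substituting into the definition of $C_1$ gives the stated formula.

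**The case $p<1$.** Assume $a\le b/4$, and compare $\omega$ with the measure $dx/(\pi\sqrt{bx})$ on $(0,\infty)$. Replacing $\omega$ by this measure in the definition of $R(w)$ gives $k_qw^{q-1/2}$ by scaling, where $k_q$ does not depend on $w$. Recall that the integrand is $O((v+x)^{q-1})$, and note the following.

* Both measures give $[0,2a]$ mass $O(\sqrt a)$.
* On $[2a,b/2]$, their densities differ by $O(ax^{-3/2}+x^{1/2})$.
* The range $x\ge b/2$ contributes $O(1)$ to both integrals.

Hence $R(w)=k_qw^{q-1/2}+O(v^{q-1}\sqrt a+1)$ on $\Sigma_{\vartheta_0}$.

Let $\tilde\ell=\ell-(q-\frac12)\log x$. By (3.1) it is bounded on $[a,b]$. Cauchy's estimate gives $|x\tilde\ell'(x)|\lesssim\sqrt{a/x}+x^{1/2-q}$. By (7.1), both $\langle\tilde\ell,\tilde\ell\rangle$ and $\langle\tilde\ell,\log\rangle$ are $O(1)$.

By (2.6) and (3.1), $1-c\asymp a^q$, so $1-r^2\asymp\sqrt a\asymp(1-c)^{1/p}$. With $T=\log\frac1{1-c}$ we obtain
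$$\langle\ell,\ell\rangle=\frac{(1-p)^2}{4p}T+O(1),\qquad\ell(a)=\frac{1-p}pT+O(1).$$
Also $\ell(0)=\ell(a)+O(1)$, while $\ell_0$ and $\ell(b)$ are bounded. Therefore
$$C_p(c)=-\frac{1+\gamma}8\ell(a)+\frac\gamma2\langle\ell,\ell\rangle+O(1)=-\frac{(1-p)(1+\gamma p)}{8p}T+O(1).\qquad∎$$

## 8. Proof of Theorem 1

Let $\mathcal Q$ be the interval with endpoints $1$ and $p/2$, and put $\mathcal G_m(\nu)=G_{p/2}(\nu)-G_1(\nu)$. At $p=2$ we have $R\equiv1$, $\lambda=1$ and $r^2=c$, so $C_2=0$. By (2.1), (2.5) and Stirling's formula, (1.2) holds for every integer $\nu=n-m\ge1$ with
$$\varepsilon_{m,n}=\mathcal G_m(\nu)-C_p(c^*)+O(1/d).\tag{8.1}$$

Now let $\nu\downarrow0$ at fixed $m$. Then $Z_q$ converges to its value at $\nu=0$. By (3.2), $1-c\lesssim a^\alpha$, so $(1-c)^2\log(1-r^2)\to0$. Also $S_p(c)\to S_p(1)$ by dominated convergence, since $x\bar\rho(x)\lesssim x^\alpha$ for $c\geq\frac12$. So $\mathcal G_m$ extends continuously to $\nu=0$, and (8.1) holds for $m=n$ too. By Proposition 10(c), uniformly in $m$,
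$$|\mathcal G_m(\nu)-\mathcal G_m(0)|\lesssim\nu\log(2/\nu)\qquad(0<\nu\le1).\tag{8.2}$$

**Part 2.** Integrate Proposition 10(b) over $\mathcal Q$. For $m=n$, let $\nu\downarrow0$ and use Theorem 2.

**Part 1.** For $m<n$, integrate Proposition 10(a) with $\nu_0=1$. For $m=n$ and $p\le1$, combine the resulting bound at $\nu=1$ with (8.2). For $m=n$ and $p>1$, use Part 2.

**Part 3.** Fix $\nu_0\in(0,1]$ and a small $\delta>0$. Use Proposition 10(a) on $[\frac12,\frac12+\delta]$, and Proposition 10(b) with $s=\delta$ on $[\frac12+\delta,1]$. For all $\nu\ge\nu_0$ this gives
$$\Big|\mathcal G_m(\nu)-C_1\Big(\frac m{m+\nu}\Big)\Big|\le O_{\nu_0}(\delta)+O_\delta\big((m+\nu)^{-\delta}\big).$$
So the left side tends to $0$ as $m+\nu\to\infty$, uniformly over $\nu\ge\nu_0$. This settles $m<n$.

For fixed $\nu_0$, Theorem 2 gives $C_1(\frac m{m+\nu_0})-C_1(\frac m{m+1})\to0$ as $m\to\infty$. Together with (8.2),
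$$\limsup_{m\to\infty}\Big|\mathcal G_m(0)-C_1\Big(\frac m{m+1}\Big)\Big|\lesssim\nu_0\log(2/\nu_0),$$
with a constant independent of $\nu_0$. Letting $\nu_0\to0$ settles $m=n$. ∎
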